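\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}

\title[Nonintegrability of fold-Hopf and double-Hopf unfoldings]
{An elementary proof of nonintegrability for the fold-Hopf and double-Hopf unfoldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acosta-Hum\'anez and Yagasaki used differential Galois theory to give conditions
under which the fold-Hopf and double-Hopf unfoldings are meromorphically
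nonintegrable in the sense of Bogoyavlenskij.
We give a short proof that uses Laurent expansions, linear algebra and the
Weierstrass preparation theorem.
Integrability forces one first-order linear equation to have a rational solution,
which is then excluded by inspecting its poles.
The fold-Hopf theorem is obtained exactly as stated.
The double-Hopf theorems fail at certain resonances.
We give counterexamples, and prove these theorems after removing
two explicit sequences of parameter values at the resonances.
\end{abstract}

\maketitle

\section{Introduction}

An equilibrium with eigenvalues $0,\pm i\omega$ or $\pm i\omega_1,\pm i\omega_2$
gives rise to a bifurcation of codimension two,
called fold-Hopf or double-Hopf, respectively \cite{GH,Ku}.
The truncated unfoldings are
\begin{equation}\label{fH}
\begin{split}
\dot x_1&=(\nu+\alpha x_3)x_1-(\omega+\beta x_3)x_2,\\
\dot x_2&=(\omega+\beta x_3)x_1+(\nu+\alpha x_3)x_2,\\
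\dot x_3&=\mu+s(x_1^2+x_2^2)+x_3^2
\end{split}
\end{equation}
and
\begin{equation}\label{dH}
\begin{split}
\dot x_1&=-\omega_1x_2+(\nu+s(x_1^2+x_2^2)+\alpha(x_3^2+x_4^2))x_1,\\
\dot x_2&=\omega_1x_1+(\nu+s(x_1^2+x_2^2)+\alpha(x_3^2+x_4^2))x_2,\\
\dot x_3&=-\omega_2x_4+(\mu+\beta(x_1^2+x_2^2)-(x_3^2+x_4^2))x_3,\\
\dot x_4&=\omega_2x_3+(\mu+\beta(x_1^2+x_2^2)-(x_3^2+x_4^2))x_4.
\end{split}
\end{equation}
Throughout, $s=\pm1$, the variables and all other parameters are complex,
and $\N=\{1,2,\dots\}$.
We write $\Gamma$ for the invariant line or plane $x_1=x_2=0$.
The first result on our problem, which we shall not use, is the following.

\begin{theorem}[Yagasaki \cite{Y18}]
If $\mu\nu\ne0$, $\alpha\pm\nu/\sqrt{-\mu}\notin\Q$ and $2\alpha\notin\Z_{\le0}$,
then \eqref{fH} is meromorphically nonintegrable near $\Gamma$.
\end{theorem}

The notion of integrability is that of Bogoyavlenskij \cite{B}.

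\begin{definition}\label{def}
A vector field $X$ on $\C^n$ is \emph{meromorphically integrable near $\Gamma$} if,
on some connected open set $U\supset\Gamma$ and for some $1\le q\le n$,
there are meromorphic vector fields $v_1=X,v_2,\dots,v_q$
and meromorphic functions $F_1,\dots,F_{n-q}$ such that
\begin{enumerate}
\item[(i)] the $v_j$ commute and are generically linearly independent;
\item[(ii)] the $\dd F_k$ are generically linearly independent, and $v_jF_k=0$ for all $j,k$.
\end{enumerate}
\end{definition}

The usual way to disprove integrability is the Morales-Ramis theory \cite{MR,MRS},
carried over to non-Hamiltonian systems by Ayoul and Zung \cite{AZ}.
Acosta-Hum\'anez and Yagasaki \cite{AY} applied it to the planar systems obtained
from \eqref{fH} and \eqref{dH} in polar coordinates.
Building on \cite{ALMP}, they derived a list of criteria for the Galois groups of
higher variational equations to be nonabelian, and checked these case by case.
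Yagasaki \cite{Y23b} later refined the criteria, corrected some errors in them,
and treated further normal forms.

We prove the following three theorems.
The first is Theorem~1.3 of \cite{AY}, unchanged.
(All our references are to the arXiv version of that paper.)

\begin{theorem}\label{thm:fH}
The system \eqref{fH} is meromorphically nonintegrable near $\Gamma$
in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\mu\ne0$, $\alpha\notin\Q$ and $\nu\ne0$;
\item[\rm(ii)] $\mu\ne0$, $\nu/\sqrt{-\mu}\notin\Q$ and $2\alpha-1\notin\Z_{\le0}$;
\item[\rm(iii)] $\mu=0$, $\nu\ne0$ and $2\alpha-1\notin\Z_{\le0}$.
\end{enumerate}
\end{theorem}

For \eqref{dH} we put $A=1+\alpha$ and $B=1-\beta s$.

\begin{theorem}\label{thm:dH1}
Let $A\mu+B\nu\ne0$ and $\alpha\notin\Z_{\ge0}$, and assume one of the following:
\begin{enumerate}
\item[\rm(i)] $\mu\ne0$ and $\nu/\mu\notin\Q$;
\item[\rm(ii)] $\mu\ne0$ and $\alpha+\nu/\mu\notin\Q$;
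\item[\rm(iii)] $\mu=0$.
\end{enumerate}
In the resonant case, where $\mu\ne0$ and $\nu/\mu$ or $-A-\nu/\mu$ lies in $\N$,
assume also that
\begin{equation}\label{extra}
jB\ne1\quad\text{and}\quad jAB+A+B\ne0\qquad\text{for all }j\in\N.
\end{equation}
Then \eqref{dH} is meromorphically nonintegrable near the plane $x_1=x_2=0$.
\end{theorem}

\begin{theorem}\label{thm:dH2}
Let $A\mu+B\nu\ne0$ and $\beta s\notin\Z_{\le0}$, and assume one of the following:
\begin{enumerate}
\item[\rm(i)] $\nu\ne0$ and $\mu/\nu\notin\Q$;
\item[\rm(ii)] $\nu\ne0$ and $\beta s-\mu/\nu\notin\Q$;
\item[\rm(iii)] $\nu=0$.
\end{enumerate}
In the resonant case, where $\nu\ne0$ and $\mu/\nu$ or $-B-\mu/\nu$ lies in $\N$,
assume also \eqref{extra} with $A$ and $B$ interchanged.
Then \eqref{dH} is meromorphically nonintegrable near the plane $x_3=x_4=0$.
\end{theorem}

These correspond to Theorems~1.4 and~1.5 of \cite{AY},
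where $s(A\mu+B\nu)$ is written as $(\alpha\mu+\nu)s-(\beta\nu-\mu s)$.
The planes are those used in the proofs there; see Remark~\ref{rmk:plane}.
We drop the hypotheses $\beta\nu\ne\mu s$ and $\alpha\mu+\nu\ne0$ of \cite{AY}.
The only hypothesis we add is \eqref{extra} at resonance.
It affects case~(ii) of both theorems,
and case~(i) of the second, whose printed condition
$\beta s-\mu/\nu-2\in\Z_{\ge0}$ is presumably a misprint for its negation.

Some added hypothesis is necessary, because \emph{these three cases are false as printed}.
For example, $\mu=\nu=1$, $\alpha=\sqrt2$, $\beta=0$ satisfies
\cite[Theorem~1.4(ii)]{AY}, and yet \eqref{dH} is then rationally integrable.
Proposition~\ref{prop:ex} gives counterexamples at every resonance.
We do not decide integrability for all the values that \eqref{extra} excludes.

Our method is to compare two solutions of one linear equation.
The planar system has a formal inverse integrating factor,
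and an integrable structure provides a meromorphic solution of the same equation.
It follows that the formal one has a meromorphic logarithmic derivative.
The first coefficient of this derivative solves a first-order equation,
which has no rational solution except at a resonance.
At a resonance we make the same computation at infinity.
No Galois theory and no result of \cite{AY} is used.

Several ingredients have precedents.
That a symmetry yields an integrating factor is due to Lie.
Yagasaki \cite{Y23a} used a determinant of this kind, without Galois theory,
to study analytic integrability when $\mu=\nu=0$.
Reduction of integrable systems by a compact group is studied by Zung \cite{Z}.
Rational solutions of first-order equations serve as an obstruction in
\cite{ALMP,AY}, and \cite{ALMP} also works along the line at infinity.
Proposition~\ref{prop:inf} uses Kronecker's test for rationality,
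and is an instance of the principle that a function meromorphic
along a projective line is rational \cite{HM}.
Resonant nodes are a known source of integrable Lotka-Volterra systems \cite{CR}.

Section~2 contains the reduction to the plane,
and Section~3 the two planar tools.
Theorem~\ref{thm:fH} is proved in Section~4.
Theorems~\ref{thm:dH1} and~\ref{thm:dH2} and the counterexamples are in Section~5.

\section{Reduction of the unfoldings to a planar equation}

We treat both systems together.
Let $X$ be the vector field of \eqref{fH} or half that of \eqref{dH},
and let $d=1$ or $2$ accordingly.
Put $z_1=x_1+ix_2$ and $\eta=s(x_1^2+x_2^2)$.
For \eqref{fH} put $\xi=x_3$, and for \eqref{dH} put $\xi=x_3^2+x_4^2$ and $z_2=x_3+ix_4$.
In the birational coordinates $(\xi,\eta,z_1,\dots,z_d)$ we have
\[
X=(p+b\eta)\partial_\xi+(a+c\eta)E+\sum_{j=1}^d\lambda_jR_j,\qquad
E=\eta\partial_\eta,\quad R_j=z_j\partial_{z_j}.
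\]
The $\lambda_j$ are polynomials in $\xi$ and $\eta$, so $[X,R_j]=0$.
The other coefficients, and the function $f=b'+c-bp'/p$, are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & p & a & b & c & f\\ \hline
\eqref{fH} & \xi^2+\mu & 2(\alpha\xi+\nu) & 1 & 0 & -2\xi/p\\
\eqref{dH} & \xi(\mu-\xi) & \alpha\xi+\nu & \beta s\xi & 1 & (\mu-B\xi)/(\mu-\xi)
\end{array}
\]
The form $\sigma=(p+b\eta)\,\dd\eta/\eta-(a+c\eta)\,\dd\xi$
satisfies $\dd\sigma=\kappa\,\dd\xi\wedge\dd\eta/\eta$, where $\kappa=p'+(b'+c)\eta$.
By Cartan's formula,
\begin{equation}\label{lie}
L_X\sigma=\kappa\sigma,\qquad L_R\sigma=0
\quad\text{for }R=\textstyle\sum_j r_jR_j\text{ with any functions }r_j.
\end{equation}

In this section we assume:
\begin{enumerate}
\item[(H)] $p$ has a zero $\xi_0$ such that $a(\xi_0)$ is not a rational multiple of $p'(\xi_0)$.
\end{enumerate}
Put $\tau=\xi-\xi_0$, and let $\PP=\C((\tau))((\eta))$ be the field of iterated formal Laurent series.
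The operator $y\mapsto py'+kay$ sends $\tau^l$ to
$(lp'(\xi_0)+ka(\xi_0))\tau^l+O(\tau^{l+1})$.
So it is bijective on $\C((\tau))$ for every integer $k\ne0$.
This has two consequences.

First, \emph{every $\Phi\in\PP$ with $X\Phi=0$ is constant}.
Indeed, the lowest term $y\eta^k$ of such a $\Phi\neq0$ satisfies $py'+kay=0$.
Hence $k=0$ and $y$ is constant, and the same argument shows that $\Phi-y=0$.

Second, the equation
\begin{equation}\label{Y}
XY=f\eta,\qquad Y=\sum_{k\ge1}y_k\eta^k,\quad y_k\in\C((\tau)),
\end{equation}
has a unique solution, since it amounts to
\begin{equation}\label{rec}
py_1'+ay_1=f,\qquad py_k'+kay_k=-by_{k-1}'-(k-1)cy_{k-1}\quad(k\ge2).
\end{equation}
By the definition of $f$, the series $\hat g=pe^Y$ satisfies $X\hat g=\kappa\hat g$.

\begin{proposition}\label{prop:red}
Assume {\rm(H)}, and let $X$ be meromorphically integrable near $\Gamma$.
Then $EY=\sum_k ky_k\eta^k$ is the expansion of a function $h(\xi,\eta)$
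meromorphic near the line $\eta=0$ in $\C^2$.
The $y_k$ are rational, with poles only at zeros of $p$.
\end{proposition}

Let $K$ be the field of meromorphic functions on the set $U$ of Definition~\ref{def},
and let $K_0=\{F\in K:XF=0\}$.
Choose the $v_j$ and $F_k$ with $q$ as small as possible.

\begin{lemma}\label{lem:min}
Every $v_j$ annihilates $K_0$.
\end{lemma}

\begin{proof}
Otherwise, after renumbering, $q\ge2$ and $v_qF\ne0$ for some $F\in K_0$.
The fields $\tilde v_j=v_j-(v_jF/v_qF)v_q$, $j<q$, are independent
and annihilate $F_1,\dots,F_{n-q},F$. Also $\tilde v_1=X$.
Their brackets are multiples of $v_q$ and annihilate $F$, so they vanish.
Since $v_qF\ne0=v_qF_k$, the form $\dd F$ is independent of the $\dd F_k$.
This contradicts the minimality of $q$.
\end{proof}

Let $\mathcal M=\C$ if $d=1$,
and let $\mathcal M$ be the field of meromorphic functions of $z_2\in\C\setminus\{0\}$ if $d=2$.
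Expand an element of $K$ in powers of $x_1-ix_2=s\eta/z_1$.
Expand the coefficients along $\Gamma$ in powers of $z_1$,
and the new coefficients in powers of $\tau$.
This embeds $K$ in the field
\[
\hat K=\mathcal M((\tau))((z_1))((\eta))\supset\PP,
\]
compatibly with $\partial_\xi$, $E$ and the $R_j$.

\begin{lemma}\label{lem:Z}
There are $e_1,\dots,e_d\in\PP$ such that $Z=E-\sum_je_jR_j$
annihilates every $W\in\hat K$ with $XW=0$.
\end{lemma}

\begin{proof}
The nonzero first integrals of the form $z^\ell\Phi$, with $\ell\in\Z^d$ and $\Phi\in\PP$,
form a multiplicative group.
The homomorphism $z^\ell\Phi\mapsto E\Phi/\Phi\in\PP$ vanishes when $\ell=0$,
because $\Phi$ is then constant.
So it is an additive function of $\ell$ on a subgroup of $\Z^d$.
As $\PP$ is a vector space over $\Q$, this function has the form $\sum_j\ell_je_j$.
Thus $Z$ annihilates the whole group.

Any $W\in\hat K$ is a formal sum $\sum_\ell z^\ell\Phi_\ell$ with $\Phi_\ell\in\PP$.
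For $d=2$, we obtain this sum by expanding the countably many coefficients of $W$
in Laurent series on a circle $|z_2|=\rho$ that avoids their poles.
Both $X$ and $Z$ act term by term and preserve $\ell$.
If $XW=0$, each term is therefore a first integral, and $ZW=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Since $Z$ annihilates the $F_k$, it is a combination of $v_1,\dots,v_q$ over $\hat K$.
As $\sigma(Z)=p+b\eta\ne0$, some $g=\sigma(v_i)\in K$ is nonzero.
By \eqref{lie} and $[X,v_i]=0$ we have $Xg=\kappa g$.
Hence $X(g/\hat g)=0$, and Lemma~\ref{lem:Z} gives
\begin{equation}\label{key}
Zg/g=Z\hat g/\hat g=EY.
\end{equation}

We claim that $Zg\in K$.
Let $R=\sum_jr_jR_j$, with $r_j\in K_0$, annihilate all the $F_k$.
Then $R=\sum_lu_lv_l$ with $u_l\in K$, and $[X,R]=0$ shows that $u_l\in K_0$.
By Lemma~\ref{lem:min} we get $[v_i,R]=0$, so $Rg=0$ by \eqref{lie}.
The entries of the matrix $(R_jF_k)$ lie in $K_0$,
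so the vectors $(r_j)$ just considered span all solutions over $K$ of $\sum_jr_jR_jF_k=0$.
Consequently there are $c_k\in K$ with $R_jg=\sum_kc_kR_jF_k$ for all $j$.
Using $ZF_k=0$, we obtain
\[
Zg=Eg-\sum_{j,k}c_ke_jR_jF_k=Eg-\sum_kc_kEF_k\in K.
\]

So $h=Zg/g$ is meromorphic on $U$. By \eqref{key}, it depends only on $\xi$ and $\eta$.
For any disc $D\ni\xi_0$, the set $U$ contains all points with $\xi\in D$,
with $z_1$ and $\eta/z_1$ sufficiently small, and (if $d=2$) with $z_2$ near $1$.
Thus $h$ is meromorphic near $D\times\{0\}$, and the $y_k$ are meromorphic on $\C$.
By \eqref{rec} and induction, they have poles only at zeros of $p$,
and they grow at most polynomially because $\deg a<\deg p$.
Hence they are rational.
\end{proof}

\section{Criteria for the planar equation}

\subsection{Rational solutions of first-order equations}

\begin{lemma}\label{lem:ode}
Let $P\not\equiv0$, $Q$ and $S$ be polynomials of degrees at most $2$, $1$ and $1$.
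Assume that for all $j\in\N$
\begin{enumerate}
\item[\rm(a)] $Q\ne jP'$ at each zero of $P$;
\item[\rm(b)] $Q'+jP''/2\ne0$.
\end{enumerate}
Then every rational solution of $Py'+Qy=S$ is constant.
\end{lemma}

\begin{proof}
At a pole of $y$ of order $j$, the terms of orders $-j-1$ and $-j$ in the equation
give $P=0$ and $Q=jP'$. So $y$ is a polynomial.
If its degree is $j\ge1$, the terms of degree $j+1$ give $Q'+jP''/2=0$.
\end{proof}

\subsection{Passage to infinity}

This subsection is needed only at resonances.
Let $m=2$ for \eqref{fH} and $m=1$ for \eqref{dH},
and put $u=\eta/\xi^m$ and $\eps=1/\xi$.

\begin{proposition}\label{prop:inf}
Under the hypotheses of Proposition~\ref{prop:red}, let $\alpha\notin\Q$.
Then $Y=\sum_{j\ge0}Y_j(u)\eps^j$, where the $Y_j$ are power series with rational derivatives.
\end{proposition}

\begin{proof}
Let $\deg$ denote the order of growth of a rational function at infinity.
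Since $\alpha\notin\Q$, the leading terms of $py'$ and $kay$ cannot cancel for $k\ge1$,
so $\deg(py'+kay)=\deg y+1$.
We also have $\deg f\le1-m$ and $\deg(by'+kcy)\le\deg y+1-m$.
Hence \eqref{rec} gives $\deg y_k\le-mk$.
So $Y$ is a power series in $u$ and $\eps$, and
\[
h=\sum_{j\ge0}uY_j'(u)\eps^j=\sum_{j\ge0}h_j(\eta)\xi^{-j}
\]
with \emph{polynomials} $h_j$.
It suffices to show that $h$ is a rational function of $\xi$ and $\eta$,
for then its coefficients in powers of $\eps$ are rational in $u$.

For each zero $\xi_1$ of $p$, apply the Weierstrass preparation theorem
to a local denominator of $h$ at $(\xi_1,0)$, after factoring out a power of $\eta$.
Multiplying the results, we get a nonzero $T=\sum_{i=0}^NT_i(\eta)\xi^i$,
with power series $T_i$, such that $Th$ is holomorphic at these points.
The coefficients of $Th$ in powers of $\eta$ are rational functions of $\xi$
without finite poles, so they are polynomials.
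No negative power of $\xi$ therefore occurs in $Th$, that is,
\[
\sum_{i=0}^NT_ih_{i+j}=0\qquad(j\ge1).
\]
This linear system for $T_0,\dots,T_N$ has coefficients in $\C[\eta]$.
Having a nonzero solution over $\C((\eta))$, it also has one in $\C[\eta]$.
For that solution, both $T$ and $Th$ are polynomials in $\xi$ and $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fH}}

\begin{proof}[Proof of Theorem~\ref{thm:fH}]
In all three cases $\nu\ne0$ and $2\alpha-1\notin\Z_{\le0}$.
If $\mu\ne0$, the values $\alpha\pm\nu/\sqrt{-\mu}$ of $a/p'$ at the zeros of $p$
are not both rational.
If $\mu=0$, then $a(0)\ne0=p'(0)$.
So (H) holds.
Suppose that \eqref{fH} is meromorphically integrable near $\Gamma$.
By Proposition~\ref{prop:red} and \eqref{rec}, $y=py_1$ is a rational solution of
\[
(\xi^2+\mu)y'+2((\alpha-1)\xi+\nu)y=-2\xi.
\]
It is not constant, since $\nu\ne0$.
Condition (b) of Lemma~\ref{lem:ode} holds because $2\alpha-1\notin\Z_{\le0}$.
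So (a) fails, which means that $\mu\ne0$ and one of $\alpha\pm\nu/\sqrt{-\mu}$
is an integer greater than $1$.

In this resonant case $\alpha\notin\Q$, since $\alpha$ and $\nu/\sqrt{-\mu}$ are not both rational.
Thus Proposition~\ref{prop:inf} applies.
In the variables $u$ and $\eps$, equation \eqref{Y} reads
\[
2u(\alpha-1-u+\nu\eps-\mu\eps^2)\,\partial_uY-(1+u+\mu\eps^2)\,\eps\partial_\eps Y
=-\frac{2u}{1+\mu\eps^2}.
\]
The terms of orders $0$ and $1$ in $\eps$ give $Y_0'=-1/(\alpha-1-u)$ and
\[
2u(\alpha-1-u)Y_1'-(1+u)Y_1=\frac{2\nu u}{\alpha-1-u}.
\]
Since $Y_1'$ is rational, so is $Y_1$.
Then $y=(\alpha-1-u)Y_1$ is a rational solution of
\[
2u(\alpha-1-u)y'+(u-1)y=2\nu u.
\]
Now (a) holds because $\alpha\notin\Q$, and (b) reads $1-2j\ne0$.
So $y$ is constant, which contradicts $\nu\ne0$.
\end{proof}

\begin{remark}
The resonant case is part of the statement in \cite{AY},
but the criterion used there does not cover it.
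For $\mu=-1$ and $\alpha+\nu=M\in\Z_{\ge2}$, the integrals tested in \cite[Section~4]{AY} are
\[
\int(\alpha\xi+\nu)(\xi-1)^{jM-j-1}(\xi+1)^{j(\alpha-\nu)-j-1}\,\dd\xi,\qquad j\in\N.
\]
Each is a polynomial times a power of $\xi+1$,
so condition (H2) of that paper fails at every order.
\end{remark}

\section{Proofs of Theorems~\ref{thm:dH1} and~\ref{thm:dH2}}

\begin{proof}[Proof of Theorem~\ref{thm:dH1}]
Condition (H) holds with $\xi_0=0$ in case (i) and with $\xi_0=\mu$ in case (ii).
In case (iii) we have $\nu\ne0$, so it holds with $\xi_0=0$.
Suppose that \eqref{dH} is meromorphically integrable near $\Gamma$.
By Proposition~\ref{prop:red} and \eqref{rec}, $y=(\mu-\xi)y_1$ is a rational solution of
\[
\xi(\mu-\xi)y'+(A\xi+\nu)y=\mu-B\xi.
\]
It is not constant, since $A\mu+B\nu\ne0$.
Condition (b) of Lemma~\ref{lem:ode} holds because $\alpha\notin\Z_{\ge0}$.
So (a) fails, that is, $\nu=j\mu$ or $A\mu+\nu=-j\mu$ for some $j\in\N$.
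This is the resonant case.

There $\alpha\notin\Q$ by (i) or (ii), and Proposition~\ref{prop:inf} applies.
Equation \eqref{Y} reads
\[
u(A+Bu+(\nu-\mu)\eps)\,\partial_uY+(1+(B-1)u-\mu\eps)\,\eps\partial_\eps Y
=u\,\frac{B-\mu\eps}{1-\mu\eps}.
\]
The terms of orders $0$ and $1$ in $\eps$ give $Y_0'=B/(A+Bu)$ and
\[
u(A+Bu)Y_1'+(1+(B-1)u)Y_1=(B-1)\mu u-\frac{(\nu-\mu)Bu}{A+Bu}.
\]
Hence $Y_1$ is rational, and $y=(A+Bu)Y_1-\mu Bu$ is a rational solution of
\[
u(A+Bu)y'+(1-u)y=-(A\mu+B\nu)u.
\]
Condition (a) holds at $u=0$ because $A\notin\Q$.
If $B\ne0$, it reads $jAB+A+B\ne0$ at $u=-A/B$.
Condition (b) reads $jB\ne1$.
By \eqref{extra}, $y$ is constant, which contradicts $A\mu+B\nu\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dH2}]
In the coordinates $(x_3,x_4,\sqrt{-s}\,x_1,\sqrt{-s}\,x_2)$,
the system \eqref{dH} keeps its form,
with $(\mu,\nu,\alpha,\beta,s,\omega_1,\omega_2)$ replaced by
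$(\nu,\mu,-\beta s,\alpha,-1,\omega_2,\omega_1)$.
This interchanges $A$ and $B$, and Theorem~\ref{thm:dH1} applies.
\end{proof}

We finish by showing that \eqref{extra} cannot be omitted.

\begin{proposition}\label{prop:ex}
Let $\beta=0$, $\mu\ne0$ and $\alpha\notin\Q$, and let $\nu/\mu$ or $-A-\nu/\mu$ lie in $\N$.
Then \eqref{dH} is integrable on $\C^4$ by four commuting rational vector fields.
\end{proposition}

\begin{proof}
We have $a(\xi_1)=Np'(\xi_1)$ for some $N\in\N$, with $\xi_1=0$ or $\xi_1=\mu$.
Put $w=\xi-\xi_1$. The operator $Ly=py'+ay$ satisfies
\[
Lw^{-j}=(N-j)p'(\xi_1)w^{-j}+(\alpha+j)w^{1-j}.
\]
Since $\alpha+j\ne0$, it maps the span of $w^{-1},\dots,w^{-N}$
onto that of $1,\dots,w^{1-N}$.
So $Ly=-1$ has a rational solution $y$, and $\zeta=1/\eta-y(\xi)$ satisfies $X\zeta=-a\zeta$.
With the polar angles $\theta_1,\theta_2$ as the remaining coordinates,
\[
X=p\,\partial_\xi-a\zeta\partial_\zeta
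+\tfrac12(\omega_1\partial_{\theta_1}+\omega_2\partial_{\theta_2}).
\]
Thus $X$, the rotations $\partial_{\theta_1},\partial_{\theta_2}$, and
\[
-2\zeta\partial_\zeta=(1-\eta\,y(\xi))(x_1\partial_{x_1}+x_2\partial_{x_2})
\]
commute. They are generically independent and rational in $x$.
\end{proof}

Here $\beta\nu-\mu s\ne0$ and $A\mu+B\nu\ne0$.
So the examples with $\nu/\mu\in\N$ satisfy the hypotheses of \cite[Theorem~1.4(ii)]{AY}.
For $\mu=\nu=1$ one has $y=-1/(A\xi)$.
After the change of coordinates in the proof of Theorem~\ref{thm:dH2},
the two families also contradict cases (ii) and (i) of \cite[Theorem~1.5]{AY} as printed.

\begin{remark}\label{rmk:plane}
Theorem~1.4 of \cite{AY} names the $(x_1,x_2)$-plane,
but its proof takes place along $x_1=x_2=0$, and this is the correct reading.
Indeed, if $\beta=0$, $\mu\ne0$ and $\nu/\mu\notin\Q$,
then $Ly=-1$ has a solution holomorphic near $\xi=0$.
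The construction above then makes \eqref{dH} integrable near $x_3=x_4=0$ for every $\alpha$.
\end{remark}

\end{document}
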